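\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\e}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Irreducible semisimple Hessenberg varieties in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

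\begin{abstract}
We give a necessary and sufficient condition, in terms of the root system, for a semisimple Hessenberg variety to be irreducible. The Lie type, the semisimple element, and the Hessenberg space are arbitrary. We find the dimension of every irreducible variety of this kind. It exceeds the expected dimension exactly in an explicit list of cases, which occur in types $B$, $D$, $E_7$, and $E_8$. When the centralizer $K$ of the semisimple element is spherical, we list and count the Hessenberg varieties that are $K$-orbit closures. This extends a theorem of Can, Precup, Shareshian, and U\u{g}urlu on matrices with two eigenvalues.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Hessenberg varieties, adjoint orbits, spherical subgroups, root posets, Catalan numbers

\smallskip
\noindent\textbf{MSC.} 14M15, 14M27, 17B22

\tableofcontents

\section{Introduction}

Let $G$ be a simple, simply connected complex algebraic group with Borel subgroup $B$, maximal torus $T\leq B$, and Weyl group $W$. Write $\Delta\subseteq\Phi^+\subseteq\Phi$ for the simple roots, the positive roots, and the roots. An \emph{ideal} is a subset $I$ of $\Phi^+$ that is closed upward in the root order. It determines the $B$-stable \emph{Hessenberg space}
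\[
H=H_I:=\fb\oplus\bigoplus_{\gamma\in\Phi^+\setminus I}\g_{-\gamma}
\]
and, for each $\mathsf x\in\g$, the \emph{Hessenberg variety} of De Mari, Procesi, and Shayman \cite{DPS},
\[
\Hess(\mathsf x,H):=\{gB\in G/B\mid \Ad(g^{-1})\mathsf x\in H\}.
\]
This variety is locally defined by $|I|$ equations, so its expected dimension is $\dim H/\fb$. In \cite{CPSU}, Can, Precup, Shareshian, and U\u{g}urlu consider three problems.
\begin{enumerate}[label=(\Alph*)]
\item Find the dimension of $\Hess(\mathsf x,H)$.
\item Decide whether $\Hess(\mathsf x,H)$ is irreducible.
\item When it is, find its cohomology class.
\end{enumerate}
Their main theorem solves (B) for a semisimple $n\times n$ matrix with two eigenvalues, of multiplicities $p\geq q$. In our notation, the variety is irreducible if and only if every root in $I$ has height greater than $p$. There are $\frac1{q+1}\binom{2q}{q}$ such ideals, and each gives a $GL_p\times GL_q$-orbit closure of the expected dimension. The authors leave the spherical centralizers of the other Lie types for future work.

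We solve (B) for every semisimple element in every Lie type. The main difficulty does not arise in type $A$, and the following example illustrates it.

\begin{example}\label{ex.so7}
Let $\s\in\mathfrak{so}_7$ be semisimple of rank two and let $I=\{\e_1+\e_2,\e_1+\e_3,\e_2+\e_3\}$. An isotropic flag $V_\bullet$ lies in $\Hess(\s,H)$ when the skew form $(\s u,v)$ vanishes on $V_3$, that is, when $V_3\to\C^7/\ker\s$ has rank at most one. The three equations are thus the maximal minors of a $2\times3$ matrix. We will see that $\Hess(\s,H)$ is irreducible of dimension $7$, although $\dim H/\fb=6$.
\end{example}

Fix a nonzero semisimple $\s\in\g$, with centralizer $K$. After conjugating, we may assume that $\s\in\mathfrak t$ and that the roots vanishing on $\s$ form the subsystem $\Phi_J$ spanned by some $J\subsetneq\Delta$. Put $I_J:=I\cap\Phi_J$. For connected $S\subseteq\Delta$, let $\theta_S$ be the highest root of $\Phi_S$. We number simple roots as in \cite{Bou}.

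\begin{definition}\label{def.adm}
The set $I_J$ is \emph{admissible} if it is empty or one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\g=\mathfrak{so}_N$ has rank $n$, and there are integers $r\geq1$ and $k$ with $r+2\leq k<N/2$ such that $\alpha_r\notin J$, $\{\alpha_{r+1},\dots,\alpha_n\}\subseteq J$, and $I_J=\{\e_a+\e_b\mid r<a<b\leq k\}$.
\item $(\Phi,\Phi_J)$ has type $(D_n,A_{n-1})$ with $n$ even, and $I_J=\{\theta_J\}$.
\item $(\Phi,\Phi_J)$ has type $(E_7,E_6)$, $(E_7,D_6)$, or $(E_8,E_7)$, and $I_J=\{\theta_J\}$.
\end{enumerate}
\end{definition}

Choose a dominant $\xi_0\in\mathfrak t_{\mathbb R}$ on which exactly the roots of $\Phi_J$ vanish. For $\xi\in W\xi_0$, set
\[
d(\xi):=|\{\gamma\in\Phi^+\setminus I\mid\gamma(\xi)>0\}|.
\]
The number $d(w\xi_0)$ does not depend on the choice of $\xi_0$.

\begin{THM}[See Propositions \ref{prop.suff}, \ref{prop.classical}, and \ref{prop.exceptional} below]\label{thm.main}
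The Hessenberg variety $\Hess(\s,H_I)$ is irreducible if and only if $I_J$ is admissible and
\begin{equation}\tag{$*$}\label{star}
d(\xi)<d(\xi_0)\quad\text{for all }\xi\in W\xi_0\setminus\{\xi_0\}.
\end{equation}
\end{THM}

This answers (A) for all of the irreducible varieties, and (C) when $I_J$ is empty.

\begin{COR}[See Corollary \ref{cor.class} below]\label{cor.intro}
If $\Hess(\s,H)$ is irreducible, then
\[
\dim\Hess(\s,H)=\dim H/\fb+|I_J|.
\]
If moreover $I_J=\emptyset$, which is automatic in types $A$, $C$, $E_6$, $F_4$, and $G_2$, then its defining equations cut out a reduced local complete intersection, with the same cohomology class as the regular semisimple Hessenberg variety for $H$.
\end{COR}

When $K$ is spherical, we can solve the inequalities \eqref{star}. By Kr\"amer's classification \cite{Kr}, the proper spherical Levi subgroups are, up to automorphisms, isogenies, and central factors, those in Table \ref{tab.sph}. We write $b_m:=\binom{m}{\lfloor m/2\rfloor}$.

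\begin{THM}[See Propositions \ref{prop.sph1} and \ref{prop.sph2} below]\label{thm.sph}
Assume that $K$ is spherical, and let $t$ be as in Table \ref{tab.sph}. The following are equivalent.
\begin{enumerate}
\item $\Hess(\s,H_I)$ is irreducible.
\item $\Hess(\s,H_I)$ is the closure of one $K$-orbit.
\item Either every root in $I$ has height greater than $t$, in which case $I_J=\emptyset$, or $I$ is one of the ideals listed in Proposition \ref{prop.sph2}, in which case $I_J\neq\emptyset$.
\end{enumerate}
The numbers of ideals of the two kinds are given in Table \ref{tab.sph}.
\end{THM}

\begin{table}[ht]
\[
\begin{array}{l|l|c|c|c}
\Phi&K&t&I_J=\emptyset&I_J\neq\emptyset\\\hline
A_{p+q-1}&GL_p\times GL_q\ (p\geq q)&p&\frac1{q+1}\binom{2q}q&0\\
B_n&SO_2\times SO_{2n-1}&2n-2&2&n-2\\
B_n&GL_n&n+1&b_{n-1}&0\\
C_n&GL_1\times Sp_{2n-2}&2n-1&1&0\\
C_n&GL_n&n&b_n&0\\
D_n&SO_2\times SO_{2n-2}&2n-4&2&n-3\\
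D_n,\ n\text{ odd}&GL_n&n&b_{n-2}&0\\
D_n,\ n\text{ even}&GL_n&n&b_{n-2}&b_{n-4}\\
E_6&GL_1\times D_5&8&4&0\\
E_7&GL_1\times E_6&12&8&3
\end{array}
\]
\caption{Hessenberg varieties that are $K$-orbit closures. The first row is due to \cite{CPSU}.}\label{tab.sph}
\end{table}

Let us place these results among earlier ones. Regular semisimple elements are treated in \cite{DPS}, and Precup \cite{P15} decides when a semisimple Hessenberg variety is connected. Insko and Precup \cite{IP} find the irreducible components when $\Phi^+\setminus I=\Delta$. In type $A$, components have also been studied in codimension one by Escobar, Precup, and Shareshian \cite{EPS}, over the minimal sheet by Goldin and Precup \cite{GP}, and for subregular matrices with $\Phi^+\setminus I=\Delta$ by Gagnon, Woo, and Zhuang \cite{GWZ}. Harada, Precup, and Robichaux \cite{HPR} show that in type $A$ the dimension is constant along sheets.

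The numbers $|\Phi_J^+|+d(\xi)$ are dimensions of cells in the affine pavings of Tymoczko \cite{Ty} and Precup \cite{P13}, and \eqref{star} says that the open cell is larger than all the others. When $I_J=\emptyset$, irreducibility then follows from Krull's theorem; this way of counting components appears in \cite{EPS,GWZ}. The class is found by the Chern class argument of \cite{AT,AFZ}. Our main contribution is the analysis of the case $I_J\neq\emptyset$, in which cell dimensions alone cannot rule out small components. We obtain constraints on $I$ by comparing the projections of the adjoint orbit of $\s$ to two opposite partial flag varieties, and by using relative invariants of Levi subgroups. No computer calculation is used. We do not treat elements that are not semisimple, nor do we compute the classes when $I_J\neq\emptyset$.

Section \ref{S:Notation} contains preliminaries. We prove Theorem \ref{thm.main} in Section \ref{S:Irr}, and Corollary \ref{cor.intro} and Theorem \ref{thm.sph} in Section \ref{S:K}.

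\section{Notation and preliminaries}\label{S:Notation}

We identify $\Delta$ with $[n]=\{1,\dots,n\}$ when convenient. We identify $\mathfrak t_{\mathbb R}$ with its dual using the invariant form in which long roots have squared length $2$. Let $\omega_k$ be the fundamental weights, $s_k$ the simple reflections, and $w_0$ the longest element of $W$. We write $a_k=a_k(\gamma)$ for the coefficient of $\alpha_k$ in $\gamma$, with $a_k=0$ for $k>n$, and say that $\gamma$ \emph{involves} $\alpha_k$ if $a_k\neq0$. The ideal generated by a set $X$ of roots is $\gen X$. We put
\[
R:=\Phi^+\setminus(I\cup\Phi_J).
\]

Let $L_k$ be the Levi subgroup with simple roots $\Delta\setminus\{\alpha_k\}$. For $m\geq1$, let $V_{k,m}$ be the sum of the $\g_{-\gamma}$ with $a_k(\gamma)=m$. If nonzero, this is an irreducible $L_k$-module, and the Weyl group of $L_k$ is transitive on its roots of a given length \cite{ABS}. The lowest root with $a_k=m$ generates the ideal $\{a_k\geq m\}$.

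\subsection{Hessenberg varieties and adjoint orbits}
Let $\cO=\Ad(G)\s\cong G/K$ and $Z=Z(I):=\cO\cap H_I$. The maps $g\mapsto gB$ and $g\mapsto\Ad(g^{-1})\s$ are smooth with connected fibers, and $\Hess(\s,H)$ and $Z$ have the same preimage in $G$. So their irreducible components correspond, with equal codimensions.

For $\xi=w\xi_0$, set $\s_\xi:=w\s$ and $\fu_\xi:=\bigoplus_{\gamma\in\Phi,\,\gamma(\xi)>0}\g_{-\gamma}$, and define
\[
\ell(\xi):=|\{\gamma\in\Phi^+\mid\gamma(\xi)<0\}|,\qquad c(\xi):=\ell(\xi)+|\{\gamma\in I\mid\gamma(\xi)>0\}|.
\]
Then $c(\xi)+d(\xi)=|\Phi^+\setminus\Phi_J|$. So \eqref{star} says that $c(\xi)>c(\xi_0)=|I\setminus I_J|$ for $\xi\neq\xi_0$.

Let $P^-$ be the parabolic subgroup with Levi factor $K$ and nilradical $\fu:=\fu_{\xi_0}$. The fiber of the projection $\pi:\cO\to G/P^-$ over $wP^-$ is $\s_\xi+\fu_\xi$, and the $B$-orbit of $wP^-$ has codimension $\ell(\xi)$. As $H$ is $B$-stable, the part of $Z$ lying over this orbit is
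\[
Z_\xi:=\Ad(B)\bigl(\s_\xi+(\fu_\xi\cap H)\bigr).
\]
Thus $Z$ is the disjoint union of the nonempty irreducible sets $Z_\xi$, and $Z_\xi$ has codimension $c(\xi)$ in $\cO$. This is a coarsening of the paving in \cite{P13}. The piece $Z_0:=Z_{\xi_0}$ is open in $Z$, and $\fu\cap H=\bigoplus_{\gamma\in R}\g_{-\gamma}$.

\begin{lemma}\label{lem.compare}
Let $I':=\gen{I_J}$.
\begin{enumerate}
\item If $Z(I)$ is irreducible, then \eqref{star} holds for both $I$ and $I'$.
\item If \eqref{star} holds for $I$ and each component of $Z(I')$ has codimension at most $|I'\setminus I_J|$, then $Z(I)$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The open piece is dense, so all other pieces are smaller. Replacing $I$ by $I'$ lowers $c(\xi_0)$ by exactly $|I\setminus I'|$ and lowers each $c(\xi)$ by at most that much.

(2) The set $Z(I)$ is cut out of $Z(I')$ by $|I\setminus I'|$ equations, so its components have codimension at most $c(\xi_0)$. Each is the closure of some $Z_\xi$, and \eqref{star} forces $\xi=\xi_0$.
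\end{proof}

\begin{lemma}\label{lem.levi}
Let $J\subseteq M\subseteq\Delta$ and let $\Delta'$ be a connected component of $M$. If $Z$ is irreducible, then so is the analogous variety for the simple group with diagram $\Delta'$, the projection of $\s$, and the ideal $I\cap\Phi_{\Delta'}$.
\end{lemma}

\begin{proof}
Let $LU$ and $LU^-$ be the standard and opposite parabolic subgroups given by $M$. The fiber of $\cO\to G/LU^-$ over the base point is $\Ad(L)\s+\mathrm{Lie}\,U^-$. So the part of $Z$ over the open $B$-orbit is isomorphic to $U\times(\Ad(L)\s\cap H)\times(\mathrm{Lie}\,U^-\cap H)$. The middle factor is therefore irreducible, and it is a product over the components of $M$.
\end{proof}

We refer to the use of this lemma as \emph{restricting to $\Delta'$}.

\subsection{Coordinates in type $E_n$}\label{ss.E}
In type $E_n$ we use a basis $\e_1,\dots,\e_n$ with $(\e_a,\e_b)=\delta_{ab}-\frac19$. We abbreviate $\e_a+\e_b+\e_c$ to $\e_{abc}$, and likewise for longer sums. The simple roots are
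\[
\alpha_1=\e_2-\e_1,\qquad\alpha_2=\e_{123},\qquad\alpha_j=\e_j-\e_{j-1}\quad(j\geq3).
\]
The positive roots are the \emph{differences} $\e_b-\e_a$ with $a<b$, the \emph{triples} $\e_{abc}$, the sums of six distinct $\e_a$, and, if $n=8$, the vectors $\e_{1\cdots8}+\e_a$. Triples with increasing indices are ordered componentwise. If $\gamma=\sum c_a\e_a$ and $m=\frac13\sum c_a$, then
\[
a_1=m-c_1,\quad a_2=m,\quad a_3=c_3+\dots+c_n-m,\quad a_j=c_j+\dots+c_n\ \ (j\geq4),
\]
and $(\gamma,\e_a)=c_a-m/3$. These formulas give the following data.
\[
\begin{array}{l|l|l|l}
S&\theta_S&\gen{\theta_S}&(\gamma,\theta_S)\\\hline
D_k:=\{2,\dots,k+1\},\ k\geq4&\e_{1,k,k+1}&\{a_k\geq2\}&a_k-a_1-a_{k+2}\\
E_5:=[5]&\e_{345}&\{a_3\geq2\}&a_3-a_6\\
E_6:=[6]&\e_{123456}&\{a_2\geq2\}&a_2-a_7\\
E_7:=[7]&\e_{234567}&\{a_1\geq2\}&a_1-a_8
\end{array}
\]
We record $\xi$ as $(\e_1(\xi),\dots,\e_n(\xi))$, with exponents denoting repeated entries. The group $W$ contains all permutations of the entries. If three entries have sum $3v$, then the reflection in the corresponding triple subtracts $2v$ from them and adds $v$ to the others. Every $\xi$ exhibited in these coordinates below is obtained from $\xi_0$ by at most one such reflection and a permutation.

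Finally, we need the following fundamental weights, given by their coefficients $(a_1,\dots,a_n)$:
\begin{align*}
E_7:\quad&\omega_1=(2,2,3,4,3,2,1),\quad\omega_6=(2,3,4,6,5,4,2);\\
E_8:\quad&\omega_1=(4,5,7,10,8,6,4,2),\quad\omega_6=(6,9,12,18,15,12,8,4),\\
&\omega_8=(2,3,4,6,5,4,3,2).
\end{align*}

\section{Irreducible Hessenberg varieties $\Hess(\s,H)$}\label{S:Irr}

By Lemma \ref{lem.compare}(1), irreducibility implies \eqref{star}. To prove Theorem \ref{thm.main}, we first show that its two conditions are sufficient, and then that irreducibility forces $I_J$ to be admissible.

\subsection{Sufficiency}

\begin{proposition}\label{prop.suff}
If $I_J$ is admissible and \eqref{star} holds, then $Z$ is irreducible. In cases (b) and (c) of Definition \ref{def.adm}, the variety $Z(\gen{\theta_J})$ is irreducible.
\end{proposition}

\begin{proof}
We verify the hypothesis on $I'=\gen{I_J}$ in Lemma \ref{lem.compare}(2). If $I_J=\emptyset$, then $Z(I')=\cO$ and there is nothing to check.

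In case (a) we have $I'=\{\e_a+\e_b\mid a<b\leq k\}$. An isotropic flag $V_\bullet$ lies in $\Hess(\s,H_{I'})$ exactly when the image of $V_k$ in $E:=\C^N/\ker\s$ is isotropic for the symplectic form $(\s u,v)$. Here $\dim E=2r$. Let $Y\subseteq\mathrm{Hom}(\C^k,E)$ consist of the maps with isotropic image. Since every isotropic subspace lies in a Lagrangian and $k\geq r$, the variety $Y$ is the birational image of a vector bundle of rank $kr$ over the Lagrangian Grassmannian. So $Y$ is irreducible of codimension
\[
kr-\tbinom{r+1}2=\tbinom k2-\tbinom{k-r}2=|I'\setminus I_J|.
\]
The preimage of $\Hess(\s,H_{I'})$ in $G$ is the preimage of $Y$ under a morphism to the smooth variety $\mathrm{Hom}(\C^k,E)$. Hence its components have at most this codimension.

In cases (b) and (c) we have $J=\Delta\setminus\{\alpha_i\}$, and after scaling we may take $\s=\xi_0=\omega_i$. In case (b) we may assume $i=n$. Write $Z$ for $Z(I')$ in the rest of the proof. Since $w_0=-1$, we have $-Z=Z$, so $-Z_0$ is an irreducible open subset of $Z$. We show that it is dense.

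The space $H_{I'}$ is stable under the standard parabolic subgroup $Q$ that omits the nodes shown below. The last column lists mutually orthogonal roots $\gamma_1,\dots,\gamma_m$ in $\Phi^+\setminus I'$ with sum $2\xi_0$.
\[
\begin{array}{l|l|c|l}
(\Phi,\Phi_J)&I'&\text{omitted}&\gamma_1,\dots,\gamma_m\\\hline
(D_n,A_{n-1})&\{a_1=a_{n-1}=1\}&1,\,n-1&\e_1+\e_n,\ \e_2+\e_3,\dots,\e_{n-2}+\e_{n-1}\\
(E_7,E_6)&\{a_2=2\}&2&\e_{167},\ \e_{257},\ \e_{347}\\
(E_7,D_6)&\{a_6=2\}&6&\e_{236},\ \e_{456},\ \e_{247},\ \e_{357}\\
(E_8,E_7)&\{a_1=2\}&1&\e_{238},\ \e_{458},\ \e_{678},\ \e_{1\cdots8}+\e_1
\end{array}
\]
For $X\subseteq[m]$, put $\xi_X:=-\xi_0+\sum_{j\in X}\gamma_j$. This is the image of $-\xi_0$ under the reflections in these $\gamma_j$. The $\xi_X$ meet every orbit of the Weyl group $W_Q$ on $W\xi_0$, for the following reasons.
\begin{itemize}
\item In type $D_n$, the group $W_Q$ permutes $\e_2,\dots,\e_{n-1},-\e_n$. An orbit is determined by how many of these are positive on $\xi$, and the $\xi_X$ realize each of $0,\dots,n-1$.
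\item For $(E_7,E_6)$ there are four orbits, distinguished by $a_2$, and $a_2(\xi_X)=|X|-\frac32$.
\item In the last two rows $W\xi_0=\Phi$, and $\xi_X$ has coefficient $|X|-2$ at the omitted node. This coefficient determines the orbit, except that in $E_7$ the roots with $a_6=0$ form two orbits. These contain $\xi_{\{1,2\}}=\e_6-\e_7$ and $\xi_{\{1,3\}}=\e_2-\e_5$.
\end{itemize}
It follows that the irreducible sets $\Ad(Q)Z_{\xi_X}$ cover $Z$.

Let $G_X$ be the product of the commuting subgroups $SL_2$ attached to the $\gamma_j$ with $j\in X$, and let $\mathfrak v:=\bigoplus_{j\in X}\g_{-\gamma_j}$. The orbit $\Ad(G_X)\xi_X$ contains $-\xi_0$. By the case of $SL_2$, both
\[
\Ad(B\cap G_X)(\xi_X+\mathfrak v)\quad\text{and}\quad\Ad(B\cap G_X)(-\xi_0+\mathfrak v)
\]
are open and dense in this orbit. As $\gamma_j(\xi_X)=\gamma_j(\xi_0)=1$ for $j\in X$, the first set lies in $Z_{\xi_X}$ and the second lies in $-Z_0$. So $\Ad(Q)Z_{\xi_X}$ meets the open set $-Z_0$, and therefore lies in its closure. Hence $Z$ is irreducible, of codimension $c(\xi_0)=|I'\setminus I_J|$.
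\end{proof}

\subsection{Consequences of irreducibility}
\emph{For the rest of this section we assume that $Z$ is irreducible and $I_J\neq\emptyset$.} Let $\Psi$ be the subsystem of roots orthogonal to $I_J$, and let $W_\Psi$ be its Weyl group. Let $y_\gamma$ be the coordinate function on $H$ dual to $\g_{-\gamma}$. The \emph{weight} of a monomial $y_{\gamma_1}\cdots y_{\gamma_m}$ is $\gamma_1+\dots+\gamma_m$.

\begin{lemma}\label{lem.key}\leavevmode
\begin{enumerate}
\item Every root in $\Phi^+\setminus I$ lies weakly below a root in $R$.
\item For each $\alpha_i\notin J$ there is a multiset $\Sigma_i$ of roots in $R\cap\Psi$ with sum $\omega_i-w_0\omega_i$. In particular, every simple root is involved in some member of $\Sigma_i$. Moreover, $w_0\omega_i\in W_\Psi\omega_i$.
\item Let $\beta\in I_J$, and let $F$ be a $B$-stable space of functions on $H$ that are polynomials in the $y_\gamma$. Assume that $(\chi,\beta)>0$ for the weight $\chi$ of each monomial occurring in $F$. If some $\xi\in W\xi_0$ is positive on a set $\Gamma\subseteq\Phi^+\setminus I$, then $F$ vanishes on $\bigoplus_{\gamma\in\Gamma}\g_{-\gamma}$.
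\end{enumerate}
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{eq.obtuse}
(\gamma,\beta)\leq0\quad\text{for all }\gamma\in R,\ \beta\in I_J.
\end{equation}
Otherwise $\gamma-\beta$ is a root. It is positive because $\gamma\notin\Phi_J$, and this forces $\gamma\in I$.

(1) The sum of $\fb$ and the $\g_{-\gamma}$ with $\gamma$ weakly below a root of $R$ is $B$-stable. It contains $Z_0$, and hence $Z$. Given $\gamma\in\Phi^+\setminus I$, there is a $\xi\in W\xi_0$ with $\gamma(\xi)>0$, and then $\s_\xi+\g_{-\gamma}\subseteq Z$.

(2) Put $\omega=\omega_i$. In the irreducible representation of highest weight $\omega$, let $v$ be a highest weight vector and let $\varphi$ be the coordinate function of the lowest weight space. The line $\C v$ is $K$-stable and $\varphi$ is a $B$-eigenvector. So $\{\Ad(g)\s\mid\varphi(gv)\neq0\}$ is a $B$-stable open subset of $\cO$. It contains the point $w_0\s$ of $Z$. Therefore it meets the dense set $Z_0$, and so it meets $\s+(\fu\cap H)$.

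The equation $\s+y=\Ad(\exp z(y))\s$ defines a $T$-equivariant automorphism $z$ of the variety $\fu$. Thus $f(y):=\varphi(\exp(z(y))v)$ is a nonzero polynomial on $\fu\cap H$, all of whose monomials have weight $\omega-w_0\omega$. This weight is dominant. By \eqref{eq.obtuse}, only variables $y_\gamma$ with $\gamma\in R\cap\Psi$ occur in $f$, and any monomial of $f$ provides $\Sigma_i$. A nonzero dominant weight involves every simple root.

Let $\mathfrak m$ be the Levi subalgebra with roots $\Psi$. We have shown that $f(y)\neq0$ for some $y\in\fu\cap\mathfrak m$, and then $z(y)\in\mathfrak m$. So $w_0\omega$ is a weight of the irreducible $\mathfrak m$-module generated by $v$. It has the same length as the highest weight $\omega$, so it lies in $W_\Psi\omega$.

(3) By \eqref{eq.obtuse}, each monomial occurring in $F$ contains some $y_\gamma$ with $\gamma\notin R$. So $F$ vanishes on $\s+(\fu\cap H)$, hence on $Z_0$, and hence on $Z$. Finally, $Z$ contains $\s_\xi+\bigoplus_{\gamma\in\Gamma}\g_{-\gamma}$.
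\end{proof}

If $I\supseteq\{a_k>m\}$, then the projection $H\to V_{k,m}$ is $B$-equivariant, where $B$ acts on $V_{k,m}$ through $L_k$. So every $L_k$-stable space of polynomials on $V_{k,m}$ gives a $B$-stable space of functions on $H$. This will be our main source of spaces $F$.

Fix a connected component $S$ of $J$ such that $\Phi_S$ meets $I$. Then $\theta_S\in I$.

\begin{lemma}\label{lem.S}
Let $\alpha_i\notin J$ be adjacent to $S$. Let $\Delta'$ be the component of $J\cup\{\alpha_i\}$ containing $S$, and let $w_0'$ be the longest element of its Weyl group.
\begin{enumerate}
\item If $S$ has type $A$, then $\alpha_i$ is not adjacent to an end of $S$.
\item We have $-w_0'\alpha_i\notin S$.
\item If $S$ has type $A$ and $w_0'=-1$, then $I\cap\Phi_S=\{\theta_S\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We restrict to $\Delta'$, so that $J=\Delta\setminus\{\alpha_i\}$, and apply Lemma \ref{lem.key}(2).

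(1) Suppose that $\alpha_i$ is adjacent to an end of $S$. Some root of $R$ involves the opposite end. Its support is connected and contains $\alpha_i$, so it contains $S$. This root is then above $\theta_S$, which is impossible.

(2) The weight $\omega_i-w_0\omega_i$ is orthogonal to $\theta_S$.

(3) Choose $w\in W_\Psi$ with $w\omega_i=-\omega_i$. Then $-w\in W$ fixes $\omega_i$, so it lies in the Weyl group of $\Phi_J$, and it negates each root in $I_J$. If $I\cap\Phi_S\neq\{\theta_S\}$, then $I\cap\Phi_S$ contains two distinct nonorthogonal roots. In type $A$, no permutation negates two such roots.
\end{proof}

By Lemma \ref{lem.S}(1), the set $S$ contains the branch node or the multiple bond of $\Delta$. So $S$ is unique, $I_J\subseteq\Phi_S$, and $\Phi$ has neither type $A$ nor type $G_2$. Moreover, if $S$ has type $A$, then it is obtained from a diagram of type $D$ or $E$ by deleting one entire arm.

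\subsection{The classical types}

\begin{proposition}\label{prop.classical}
If $\Phi$ is classical, then (a) or (b) of Definition \ref{def.adm} holds.
\end{proposition}

\begin{proof}
Suppose that $\Phi=D_n$ and $S$ is obtained by deleting $\alpha_{n-1}$ or $\alpha_n$. Then (b) holds by Lemma \ref{lem.S}(2) and (3). In all other cases $S=\{r+1,\dots,n\}$ with $r\geq1$, where $n-r\geq2$ in types $B$ and $C$, and $n-r\geq3$ in type $D$. The matrix $\s$ then has rank $2r$.

In type $C$ we have $2\e_{r+1}\in I$. So for each flag $V_\bullet\in\Hess(\s,H)$, the space $V_r$ is isotropic for the symmetric form $(\s u,v)$. The open subset on which $V_r\cap\ker\s=0$ thus maps to the variety of maximal isotropic subspaces of the orthogonal space $\C^{2n}/\ker\s$. That variety has two connected components. Both are reached by $T$-fixed flags, and all such flags lie in $\Hess(\s,H)$. This contradicts irreducibility.

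Now let $\g=\mathfrak{so}_N$. A root of $R$ that involves a node of $S$ also involves $\alpha_r$. Applying Lemma \ref{lem.key}(2) to the node $\alpha_n$, and in type $D$ also to $\alpha_{n-1}$, we get $\e_{r+1}\notin I$ in type $B$ and $\e_{r+1}\pm\e_n\notin I$ in type $D$. Let $k$ be the largest index with $\e_{r+1}+\e_k\in I$. Then $r+2\leq k<N/2$ and $I_J\subseteq\{\e_a+\e_b\mid r<a<b\leq k\}$. Suppose that one of these roots $\e_a+\e_b$ is not in $I$. By Lemma \ref{lem.key}(1) it lies below a root of $R$, which must be $\e_{a'}+\e_{b'}$ with $a'\leq r$ and $b'\leq b$. But that root is above $\e_{r+1}+\e_k\in I$. So (a) holds.
\end{proof}

\subsection{The exceptional types}
We first exclude several configurations by counting.

\begin{lemma}\label{lem.count}
Let $\Phi=E_n$. If $S$, $n$, and $\xi_0$ are as in a row of the following table, then $I_J\neq\{\theta_S\}$. The same holds if $n=7$ and $J=S=\{2,4,5,6,7\}$.
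\[
\begin{array}{l|c|l|l|c|c}
S&n&\xi_0&\xi&d(\xi_0)&d(\xi)\\\hline
\{1,2,3,4\}&7,8&(0^4,3^{n-4})&(1,-2,-2,1,1,4^{n-5})&24,\,34&24,\,35\\
\{2,4,\dots,n\}&7,8&(-1,-1,2^{n-2})&(0^3,3^{n-4},-3)&27,\,49&29,\,53\\
D_4&7,8&(-2,1^4,4^{n-5})&(-1,2,2,-4,2,2,5^{n-6})&22,\,30&22,\,31\\
D_6&8&(-2,1^6,4)&(1^4,4,-2,1,1)&42&43\\
E_5&8&(0^5,3^3)&(4,4,-2,-2,1^4)&42&42
\end{array}
\]
In the five rows, $\Delta\setminus J$ is $\{5\}$, $\{3\}$, $\{1,6\}$, $\{1,8\}$, and $\{6\}$, respectively.
\end{lemma}

\begin{proof}
The table gives $d$ for the ideal $\gen{\theta_S}$. The complement of this ideal consists of all differences together with, in the five rows respectively:
\begin{itemize}
\item the triples $\e_{1ab}$;
\item the triples and the sums of six with indices in $[n-1]$;
\item the triples with at most one index greater than $3$;
\item the triples and the sums of six with at most one index greater than $5$;
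\item the triples with an index in $\{1,2\}$.
\end{itemize}
Each entry is a direct count. In the last row, for example, $\xi_0$ is positive on $15$ differences and $27$ of these triples, while $\xi$ is positive on $8$ and $34$. In every row $d(\xi)\geq d(\xi_0)$, so Lemma \ref{lem.compare}(1) applies. For the final assertion, add a small positive multiple of $\omega_1$ to $\xi_0$ in the second row. This raises $d(\xi_0)$ to $28$, and the corresponding perturbation of $\xi$ still has $d(\xi)\geq29$.
\end{proof}

\begin{lemma}\label{lem.cubic}
In each of the following situations, $\Gamma$ meets $I$.
\[
\begin{array}{c|c|c|c|c|l|l}
\Phi&S&\Delta\setminus J&k&U&\Gamma&\xi\\\hline
F_4&B_3&4&2&S^2\C^3&0120,\ 0111&\e_3\\
E_6&D_4&1,6&4&\C^3\otimes\C^3&\e_4-\e_1,\ \e_5-\e_2,\ \e_6-\e_3&(-3,-3,0,0,3,3)\\
E_7&E_5&6&3&\Lambda^2\C^6&\e_7-\e_2,\ \e_{136},\ \e_{145}&(1,0^5,1)\\
E_8&D_7&1&7&\C^{27}&\e_{167},\ \e_{257},\ \e_{347}&(1^7,-2)
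\end{array}
\]
In type $F_4$, roots are written as $a_1a_2a_3a_4$ and the $\e_a$ are as in \cite{Bou}.
\end{lemma}

\begin{proof}
We take $\xi_0=\e_1$, $(-2,1^4,4)$, $(0^5,1,1)$, and $(-2,1^7)$, respectively. In each row $\xi\in W\xi_0$ is positive on $\Gamma$, and $\gen{\theta_S}=\{a_k\geq2\}$. We have $V_{k,1}\cong\C^2\otimes U$, where the $SL_2$ acting on $\C^2$ belongs to a simple root $\alpha$ orthogonal to $\theta_S$, namely $\alpha_1,\alpha_2,\alpha_1,\alpha_8$. The module $U$ has a cubic relative invariant $N$: the determinant in the first two rows, the Pfaffian in the third, and the cubic form of $E_6$ in the fourth.

The roots in $\Gamma$ belong to the copy of $U$ not involving $\alpha$, and they support a monomial of $N$. This monomial is $y_{0120}\,y_{0111}^2$ in type $F_4$ and $\prod_{\gamma\in\Gamma}y_\gamma$ otherwise. Its weight $\chi$ satisfies $(\chi,\theta_S)=1$, by Section \ref{ss.E} and the formula $(\gamma,\theta_S)=a_2-a_4$ in type $F_4$.

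Let $F$ be spanned by the four coefficients of the binary cubic $N(t_1y'+t_2y'')$, viewed as functions of $(y',y'')\in\C^2\otimes U$. Then $F$ is $L_k$-stable, has weights $\chi+j\alpha$, and does not vanish on $\bigoplus_{\gamma\in\Gamma}\g_{-\gamma}$. Now apply Lemma \ref{lem.key}(3).
\end{proof}

\begin{proposition}\label{prop.exceptional}
If $\Phi$ is exceptional, then (c) of Definition \ref{def.adm} holds.
\end{proposition}

\begin{proof}
We use the multisets $\Sigma_i$ of Lemma \ref{lem.key}(2) throughout. Outside type $E_6$, the sum of $\Sigma_i$ is $2\omega_i$.

\smallskip
\emph{Case 1: $\Phi=F_4$.} If $S=\{2,3\}$, we restrict to $\{2,3,4\}$, of type $C_3$, and contradict Proposition \ref{prop.classical}.

Let $S=\{1,2,3\}$. Each root in $\Sigma_4$ has $a_2=a_4=1$. As $2\omega_4=2464$, one of them has $a_3\geq2$. So $0121\notin I$, which contradicts Lemma \ref{lem.cubic}.

Let $S=\{2,3,4\}$, so that $\theta_S=0122$ and $(\gamma,\theta_S)=a_4-a_1$. If $0121\in I$, then each root in $\Sigma_1$ is orthogonal to $\theta_S$ and to $\alpha_4$. It then has $a_3=2a_4=2a_1>0$ and lies above $0121$, which is absurd. So $I_J=\{\theta_S\}$. For the ideal $\gen{\theta_S}=\{\e_1,\e_1\pm\e_2,\e_1\pm\e_3,\e_1\pm\e_4\}$ and $\xi_0=\e_1+\e_2$, we find $c(\xi_0)=6$ and $c(\e_2+\e_3)=4+2$. This contradicts Lemma \ref{lem.compare}(1).

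\smallskip
From now on $\Phi=E_n$. The set $S$ is then the complement of an arm, or $D_k$ with $4\leq k<n$, or $E_k$ with $5\leq k<n$.

\smallskip
\emph{Case 2: $S=J=\Delta\setminus\{2\}$.} Here $\theta_S=\e_n-\e_1$. We claim that we may assume $\e_n-\e_2\notin I$. For $n\geq7$ this follows from Lemma \ref{lem.S}(3). For $n=6$, the set $R$ consists of triples, and no triple is orthogonal to all of $\theta_S$, $\e_6-\e_2$, and $\e_5-\e_1$. So one of the last two roots is not in $I$, and the diagram automorphism exchanges them. This proves the claim. Also $\e_{12n}\notin I$, because some root of $R$ involves $\alpha_n$.

Let $\mathfrak p$ be the standard maximal parabolic subalgebra omitting $\alpha_n$, and let $V$ be the sum of the $\g_{-\gamma}$ with $a_n=1$ and $a_1=0$. Then $H\subseteq\mathfrak p\oplus V$. The group $B$ acts on $(\mathfrak p\oplus V)/\mathfrak p$ through the Levi subgroup of type $D_{n-2}$, for which $V$ is the natural module. Its invariant quadratic form spans a $B$-stable space $F$ of weight $\chi=\e_1+2\e_n$, and $(\chi,\theta_S)=1$. This form is nonzero on the span of the root spaces given by $\Gamma=\{\e_n-\e_2,\e_{12n}\}$. The conjugate $(2,-1,-1,-1,2^{n-4})$ of $\xi_0=(1^n)$ is positive on $\Gamma$. This contradicts Lemma \ref{lem.key}(3).

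\smallskip
\emph{Case 3: $S=\{1,2,3,4\}$ or $S=\{2,4,\dots,n\}$.} For the first set, take $i=5$ in Lemma \ref{lem.S} and restrict to $\Delta'$. Part (2) excludes the types $D_5$ and $E_6$. So $\Delta'$ is $E_7$ or $E_8$, and part (3) contradicts Lemma \ref{lem.count}. For the second set we may assume $n\geq7$, by the symmetry of $E_6$. Take $i=3$. Then $\Delta'$ has type $D_{n-1}$ or $E_n$, and part (2) excludes $D_7$. Again part (3) contradicts Lemma \ref{lem.count}.

\smallskip
\emph{Case 4: $S=D_4$.} By restricting, we may assume $J=\Delta\setminus\{1,6\}$. Suppose $I_J\neq\{\theta_S\}$. Proposition \ref{prop.classical}, applied after restricting to $[5]$, shows that the least element of $I_J$ is $\alpha_2+\alpha_4+\alpha_5$. Applied after restricting to $\{2,\dots,n\}$, it shows that this element is $\alpha_2+\alpha_3+\alpha_4$. So $I_J=\{\theta_S\}$, and Lemma \ref{lem.count} forces $n=6$.

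The roots of $\Sigma_1$ satisfy $a_4=a_1+a_6$. One of them involves $\alpha_1$, and hence $\alpha_4$, so $\e_4-\e_1\notin I$. Likewise $\e_6-\e_3\notin I$. Since $\e_5-\e_2\in\Phi_J\setminus I_J$, this contradicts Lemma \ref{lem.cubic}.

\smallskip
\emph{Case 5: $S=D_k$ with $k\geq5$.} Lemma \ref{lem.S}(2) with $i=1$ excludes $k=5$. We claim that $I_J=\{\theta_S\}$. To prove this we restrict to $[k+1]$, so that $n=k+1$ and $J=S$. If the claim fails, then $\theta_S-\alpha_{n-1}=\e_{1,n-2,n}\in I$, and $\Psi$ is orthogonal to $\alpha_{n-1}$. Each root in $\Sigma_1$ has $a_{n-1}=a_1=1$. As $a_n(\omega_1)<a_{n-1}(\omega_1)$, one of them has $a_n=0$, and hence $a_{n-2}=2$. It lies weakly above $\e_{1,n-2,n-1}$. So $\e_{1ab}\notin I$ whenever $2\leq a<b<n$.

Compare $\xi_0=(-2,1^{n-1})$ with $\xi=(1^{n-1},-2)$. The positive roots that are positive on $\xi$ but not on $\xi_0$ are these $\e_{1ab}$. Those positive on $\xi_0$ but not on $\xi$ are the $n-1$ roots $\e_b-\e_1$ and the $\e_{abn}$ with $2\leq a<b<n$. Among the latter, the $2n-7$ with $b\geq n-2$ lie in $I$. Thus $d(\xi)-d(\xi_0)\geq(2n-7)-(n-1)>0$, which contradicts \eqref{star} and proves the claim.

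Return to the original diagram. The case $(n,k)=(7,6)$ is in (c), and $(8,6)$ is excluded by Lemma \ref{lem.count}. Let $(n,k)=(8,7)$. By Lemma \ref{lem.key}(1), the root $\e_{168}$ lies below a root of $R$, which involves $\alpha_1$. So $\e_{268}\notin I$, and hence $\e_{167},\e_{257}\notin I$. The roots of $\Sigma_1$ have $a_1=a_7=1$, and $a_3(\omega_1)>a_1(\omega_1)$. So one of them has $a_3\geq2$ and lies weakly above $\e_{347}$. This contradicts Lemma \ref{lem.cubic}.

\smallskip
\emph{Case 6: $S=E_5$.} By restricting, we may assume $J=\Delta\setminus\{6\}$. Lemma \ref{lem.S}(2) gives $n\geq7$. As $a_4(\omega_6)>a_6(\omega_6)$, some root of $\Sigma_6$ has $a_4\geq2$. So $\e_{145}\notin I$.

Suppose $I_J\neq\{\theta_S\}$, so that $\e_{245}\in I$. Compare $\xi_0=(0^5,1^{n-5})$ with $\xi=(1,0^5,1^{n-6})$. The positive roots that are positive on $\xi_0$ but not on $\xi$ are the five roots $\e_6-\e_a$, the $\e_b-\e_1$ with $b\geq7$, and the six $\e_{ab6}$ with $2\leq a<b\leq5$. Five of these six lie in $I$. Those positive on $\xi$ but not on $\xi_0$ are the $\e_b-\e_6$ with $b\geq7$ and the six $\e_{1ab}$ with $2\leq a<b\leq5$. None of these six lies in $I$. Since $\e_b-\e_6<\e_b-\e_1$, we get $d(\xi)-d(\xi_0)\geq6-5-1=0$, contrary to \eqref{star}.

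So $I_J=\{\theta_S\}$, and Lemma \ref{lem.count} forces $n=7$. Lemma \ref{lem.key}(1), applied to $\e_{245}$, gives $\e_{246}\notin I$, and hence $\e_{136}\notin I$. Some root of $\Sigma_6$ involves $\alpha_7$. It has $a_3=a_6>0$, so $\e_7-\e_2\notin I$. This contradicts Lemma \ref{lem.cubic}.

\smallskip
\emph{Case 7: $S=E_6$.} The roots of $\Sigma_7$ have $a_2=a_7\leq1$. So each is $\alpha_8$, or is $\e_{ab7}$ or $\e_{ab8}$ with $a<b\leq6$. Since $\omega_7$ is symmetric in $\e_1,\dots,\e_6$, the pairs $\{a,b\}$ form a regular multigraph of positive degree on $[6]$. By counting degrees, it has an edge containing $6$, an edge that meets $\{5,6\}$ and avoids $1$, and an edge avoiding $\{1,2\}$. Therefore
\begin{equation}\label{eq.three}
\e_{167},\ \e_{257},\ \e_{347}\notin I.
\end{equation}

Let $n=7$, and suppose $I_J\neq\{\theta_S\}$. Then $\e_{456}\in I$, so $I\supseteq\{a_4\geq3\}$. We have $V_{4,2}\cong\C^3\otimes\Lambda^2\C^4$. The coefficients of the ternary quadratic form $\mathrm{Pf}(t_1y'+t_2y''+t_3y''')$ span an $L_4$-stable space $F$. Its weights are $\e_a+\e_b+\e_{4567}$ with $a,b\leq3$, and each pairs to $1$ with $\theta_S$. The set $\Gamma=\{\e_{147},\e_{156}\}$ avoids $I$ by \eqref{eq.three} and supports a monomial of the Pfaffian. The conjugate $(1,0^6)$ of $\xi_0=(0^6,1)$ is positive on $\Gamma$. This contradicts Lemma \ref{lem.key}(3), so (c) holds.

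Let $n=8$, so that $V_{2,1}\cong\Lambda^3\C^8$. The module $\Lambda^3\C^7$ has a relative invariant of degree $7$ that is nonzero on the open $GL_7$-orbit, the orbit of the form defining $G_2$ \cite{SK}. Compose this invariant with the projection $\Lambda^3\C^8\to\Lambda^3\C^7$, and let $F$ be the $L_2$-module generated by the result. The generator is an eigenvector for a parabolic subgroup and has weight $3\e_{1\cdots7}$. So every weight $\chi=\sum c_a\e_a$ of $F$ has all $c_a\leq3$, and $(\chi,\theta_S)=7-c_7-c_8>0$. The form defining $G_2$ is supported on
\[
\Gamma=\{\e_{147},\e_{156},\e_{237},\e_{246},\e_{345}\},
\]
which avoids $I$ by \eqref{eq.three}. If $\alpha_8\in J$, then the conjugate $(-1,-1,2^5,-4)$ of $\xi_0=(0^6,3,3)$ is positive on $\Gamma$. If $\alpha_8\notin J$, this remains true after adding a small positive multiple of $\omega_8$ to $\xi_0$. Either way we contradict Lemma \ref{lem.key}(3).

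\smallskip
\emph{Case 8: $S=E_7$.} Suppose $I_J\neq\{\theta_S\}$. Then $\theta_S-\alpha_1=\e_{134567}\in I$, so $I\supseteq\{a_3\geq3\}$. The roots of $\Sigma_8$ are orthogonal to $\theta_S$ and to $\alpha_1$, so they have $a_1=a_8=1$ and $a_3=2$. Since $a_2(\omega_8)=a_7(\omega_8)>a_8(\omega_8)$, one of them has $a_2=2$ and one has $a_7=2$. These lie weakly above $\e_{123458}$ and $\e_{378}$, respectively. Hence
\[
\Gamma=\{\e_{123456},\e_{457},\e_{367}\}
\]
avoids $I$. The root $\theta_S$, which is conjugate to $\xi_0=\omega_8$, is positive on $\Gamma$.

We have $V_{3,2}\cong\Lambda^4\C^7$, with the basis of $\C^7$ indexed by $\{0,3,4,\dots,8\}$. Here $\e_{abc}$ corresponds to $\{0,a,b,c\}$ and $\e_{12abcd}$ to $\{a,b,c,d\}$. Project to $\Lambda^4\C^6\cong(\Lambda^2\C^6)^*$ by deleting the index $8$, take the Pfaffian, and let $F$ be the $L_3$-module generated by this cubic. As in Case 7, each index occurs at most twice in a monomial of $F$. So every weight has $a_1=3$ and $a_8\leq2$, and pairs positively with $\theta_S$. The set $\Gamma$ corresponds to the complements of $\{0,7\}$, $\{3,6\}$, and $\{4,5\}$, so it supports a monomial of the Pfaffian. This contradicts Lemma \ref{lem.key}(3), so (c) holds.
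\end{proof}

The proof of Theorem \ref{thm.main} is now complete.

\section{$K$-orbit closures and cohomology classes}\label{S:K}

We begin with Corollary \ref{cor.intro}. The element $\s$ defines a section of the vector bundle $G\times^B(\g/H)$, whose zero set is $\Hess(\s,H)$.

\begin{corollary}\label{cor.class}
If $\Hess(\s,H)$ is irreducible, then its dimension is $\dim H/\fb+|I_J|$. If also $I_J=\emptyset$, then the zero scheme of this section is a reduced local complete intersection, and
\[
[\Hess(\s,H)]=\prod_{\gamma\in I}c_1\bigl(G\times^B\C_{-\gamma}\bigr)\in H^*(G/B;\mathbb Z).
\]
\end{corollary}

\begin{proof}
The codimension is $c(\xi_0)=|I|-|I_J|$. If $I_J=\emptyset$, this is the rank of the bundle. The zero scheme is then a local complete intersection, and its class is the top Chern class, as in \cite{AT,AFZ}. Over the open $B$-orbit in $G/P^-$, the scheme $\cO\cap H$ is the product of that orbit with the linear space $\s+(\fu\cap H)$. So the zero scheme is generically reduced. Being Cohen--Macaulay, it is reduced.
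\end{proof}

Now let $K$ be as in Table \ref{tab.sph}, so that $J=\Delta\setminus\{\alpha_i\}$. The group $K$ is connected and has finitely many orbits on $G/B$. Hence (1) and (2) of Theorem \ref{thm.sph} are equivalent. We take $\xi_0=(1^p,0^q)$ in type $A$, $\xi_0=(1^n)$ when $K=GL_n$, $\xi_0=\e_1$ in the other classical cases, and $\xi_0=(0^{n-1},1)$ in type $E_n$.

\begin{proposition}\label{prop.sph1}
Let $I^t$ be the set of roots of height greater than $t$. Then $I\subseteq I^t$ if and only if $I_J=\emptyset$ and \eqref{star} holds. The number of such ideals is as in Table \ref{tab.sph}.
\end{proposition}

\begin{proof}
The ideal $I^t$ is as follows.
\begin{itemize}
\item In type $A$, it is $\{\e_a-\e_b\mid b-a>p\}$.
\item For $K=GL_n$, it consists of the roots $\e_a+\e_b$ with $a+b\leq n$ in types $B$ and $C$, and with $a+b\leq n-1$ in type $D$. Only in type $C$ is $a=b$ allowed.
\item For $\xi_0=\e_1$, it is $\{\e_1+\e_2\}$ in types $B$ and $D$, and empty in type $C$.
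\item In $E_6$, it is $\{\e_{356},\e_{456},\e_{123456}\}$. In $E_7$, it consists of $\e_{567}$ and the $\e_{1\cdots7}-\e_a$ with $a\leq5$.
\end{itemize}
The ideals inside $I^t$ correspond to Dyck paths of semilength $q$ in type $A$. For $K=GL_n$ they correspond to symmetric Dyck paths of semilength $n-1$, $n$, and $n-2$ in types $B$, $C$, and $D$. There are $b_m$ symmetric Dyck paths of semilength $m$. The remaining counts are immediate.

From the list we see that $\xi_0$ and $s_i\xi_0$ are positive on $I^t$, and that $|I^t\setminus s_jI^t|\leq1$ for each $j$. Compute $c$ with respect to $I^t$. The first property gives $c(s_i\xi_0)=c(\xi_0)+1$. If $\alpha_j(\xi)>0$, then $\ell(s_j\xi)=\ell(\xi)+1$, so the second property gives $c(s_j\xi)\geq c(\xi)$. Every $\xi\neq\xi_0$ is reached from $s_i\xi_0$ by such steps. So \eqref{star} holds for $I^t$. It then holds for each smaller ideal, as in the proof of Lemma \ref{lem.compare}(1).

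Conversely, suppose that $I_J=\emptyset$ and $I\not\subseteq I^t$. Then $I$ contains a root $\beta$ of height $t$. To violate \eqref{star}, it suffices to find $\xi\neq\xi_0$ that is nonpositive on $\ell(\xi)$ roots of $\gen\beta$. The table does this for every $\beta$.
\[
\begin{array}{l|l|l|c|l}
&\beta&\xi&\ell(\xi)&\text{roots}\\\hline
A&\e_a-\e_{a+p}&\text{swap entries }p,\ a+p&a&\e_c-\e_{a+p},\ c\leq a\\
B,C;\ GL_n&\e_a+\e_{n+1-a}&\text{negate entry }n+1-a&a&\e_c+\e_{n+1-a},\ c\leq a\\
D;\ GL_n&\e_a+\e_{n-a}&\text{negate entries }n-a,\ n&a&\e_c+\e_{n-a},\ c\leq a\\
\xi_0=\e_1&\text{unique}&\e_2&1&\beta\\
E_6&\e_{346}&(0^4,1,0)&1&\beta\\
E_6&\e_{256}&(0^3,1,0,0)&2&\beta,\ \e_{356}\\
E_7&\e_{123457}&(0^5,1,0)&1&\beta\\
E_7&\e_{467}&(0^4,1,0,0)&2&\beta,\ \e_{123467}
\end{array}
\]
In the first three rows, $a$ is the smaller index of $\beta$.
\end{proof}

\begin{proposition}\label{prop.sph2}
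The ideals with $I_J\neq\emptyset$ for which $\Hess(\s,H_I)$ is irreducible are the following.
\begin{enumerate}
\item For $K=SO_2\times SO_{N-2}$: the ideals $\{\e_a+\e_b\mid a<b\leq k\}$ with $3\leq k<N/2$.
\item For $K=GL_n$ in type $D_n$ with $n$ even: the $b_{n-4}$ ideals with $\gen{\theta_J}\subseteq I\subseteq\gen{\theta_J}\cup I^t$.
\item In type $E_7$: the three ideals with $\gen{\theta_J}\subseteq I\subseteq\gen{\theta_J}\cup\{\e_{567},\e_{467}\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{thm.main}, only these $K$ occur, and we must solve \eqref{star} with $I_J$ admissible. For fixed $I_J$, condition \eqref{star} passes to smaller ideals.

(1) Here $I_J=\{\e_a+\e_b\mid1<a<b\leq k\}$. We have $c(\e_2)=k$. So \eqref{star} forces $|I\setminus I_J|\leq k-1$, that is, $I=\gen{I_J}$. For this ideal, $c(\xi_0)=k-1$ and $c(\e_j)=j+k-2$ for $j\leq k$. Every other $\xi$ has $\ell(\xi)\geq k$. Thus \eqref{star} holds.

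(2) The case $n=4$ follows from (1) by triality, so let $n\geq6$. The ideal $\gen{\theta_J}$ consists of $\e_1-\e_n$ and the $\e_1+\e_b$ with $1<b<n$. Each $\xi\in W\xi_0$ is obtained from $\xi_0$ by negating the entries in a set $X$ of even size, and $\ell(\xi)=\sum_{b\in X}(n-b)$.

Suppose that the variety is irreducible. Then $\e_1+\e_n\notin I$, since some root of $R$ involves $\alpha_1$. If $I\not\subseteq\gen{\theta_J}\cup I^t$, it follows that $I$ contains some $\e_a+\e_{n-a}$ with $2\leq a<n/2$. Take $X=\{n-a,n-1\}$. Then $\ell(\xi)=a+1$, and $\xi$ vanishes on $\theta_J$, on $\e_1+\e_{n-1}$, and on the $\e_c+\e_{n-a}$ with $c\leq a$. So $c(\xi)\leq c(\xi_0)$, a contradiction.

Conversely, let $I=\gen{\theta_J}\cup I^t$. The number of roots in $I\setminus I_J$ containing a given index $b$ is at most $n-b$, with equality only for $b\geq n-1$. So $c(\xi)>c(\xi_0)$ for every nonempty $X\neq\{n-1,n\}$. For $X=\{n-1,n\}$ the inequality also holds, because then $\theta_J(\xi)>0$. The ideals in question correspond to the ideals of $\{\e_a+\e_b\mid2\leq a<b,\ a+b\leq n-1\}$, and so to symmetric Dyck paths of semilength $n-4$.

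(3) The ideal $\gen{\theta_J}$ consists of the seven sums of six. Since $\e_{456}\notin I$, an ideal other than the three listed contains $\e_{457}$ or $\e_{367}$. Then $c(\xi)\leq c(\xi_0)$ for $\xi=(0^5,1,0)$ or $\xi=(0^4,1,0,0)$, respectively.

For the largest of the three ideals, $c(\xi_0)=8$. The orbit $W\xi_0$ consists of the permutations of $(0^6,1)$ and $\frac13(-2,-2,1^5)$, together with their negatives. Suppose first that $\xi$ is a permutation of $(0^6,1)$ with its $1$ in position $a<7$. Then $c(\xi)$ is $13-a$ plus the number of the roots $\e_{567},\e_{467}$ having $a$ as an index. Suppose next that $\xi$ has entries $-\frac23$ in positions $a<b$. Then $\ell(\xi)=a+b+2$, and $c(\xi)$ is $a+b+4$ plus the number of these two roots having neither $a$ nor $b$ as an index. In both cases $c(\xi)\geq9$. Finally, $\ell(-\xi)=27-\ell(\xi)\geq12$ for every permutation $\xi$ of either vector. So \eqref{star} holds.
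\end{proof}

These two propositions and Theorem \ref{thm.main} prove Theorem \ref{thm.sph}. Example \ref{ex.so7} is the case $N=7$, $k=3$ of Proposition \ref{prop.sph2}(1).

\begin{thebibliography}{99}
\bibitem{AFZ} H. Abe, N. Fujita, and H. Zeng, \emph{Geometry of regular Hessenberg varieties}, Transform. Groups 25 (2020).
\bibitem{AT} D. Anderson and J. Tymoczko, \emph{Schubert polynomials and classes of Hessenberg varieties}, J. Algebra 323 (2010).
\bibitem{ABS} H. Azad, M. Barry, and G. Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra 18 (1990).
\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.
\bibitem{CPSU} M. B. Can, M. Precup, J. Shareshian, and \"O. U\u{g}urlu, \emph{$K$-orbit closures and Hessenberg varieties}, arXiv:2309.05770.
\bibitem{DPS} F. De Mari, C. Procesi, and M. Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. 332 (1992).
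\bibitem{EPS} L. Escobar, M. Precup, and J. Shareshian, \emph{Hessenberg varieties of codimension one in the flag variety}, arXiv:2208.06299.
\bibitem{GWZ} L. Gagnon, A. Woo, and Z. Zhuang, \emph{Components of subregular $\Delta$-Hessenberg varieties}, arXiv:2612.23569.
\bibitem{GP} R. Goldin and M. Precup, \emph{Matrix Hessenberg schemes over the minimal sheet}, arXiv:2501.02639.
\bibitem{HPR} M. Harada, M. Precup, and C. Robichaux, \emph{Dimensions of type $A$ Hessenberg varieties over a fixed sheet}, arXiv:2608.25205.
\bibitem{IP} E. Insko and M. Precup, \emph{The singular locus of semisimple Hessenberg varieties}, arXiv:1709.05423.
\bibitem{Kr} M. Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. 38 (1979).
\bibitem{P13} M. Precup, \emph{Affine pavings of Hessenberg varieties for semisimple groups}, Selecta Math. 19 (2013).
\bibitem{P15} M. Precup, \emph{The connectedness of Hessenberg varieties}, arXiv:1310.4212.
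\bibitem{SK} M. Sato and T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977).
\bibitem{Ty} J. Tymoczko, \emph{Linear conditions imposed on flag varieties}, Amer. J. Math. 128 (2006).
\end{thebibliography}

\end{document}
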